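\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\br}{\bar{\mathrm r}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\red}{\mathrm{red}}
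\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Products of ideals and normal reduction numbers]
{Products of integrally closed ideals and normal reduction numbers
in two-dimensional normal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a two-dimensional excellent normal local domain containing its
algebraically closed residue field, and let $p_f$ be its fundamental genus.
We extend the product theorem of Zariski and Lipman from rational singularities
to all such rings: for any $N>\max\{1,2p_f\}$ ideals one has
$\ol{I_1\cdots I_N}=\sum_j I_j\,\ol{\prod_{i\ne j}I_i}$.
The constant $2p_f$ is optimal.
We also prove that the normal reduction number of a non-rational $A$ equals the
largest scrollar invariant of a map from an exceptional cycle to $\PP^1$.
This yields a characterization of the rings all of whose normal tangent cones are
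Cohen-Macaulay, and exact formulas for cones and double points.
\end{abstract}

\maketitle

\section*{Introduction}

In all that follows, $(A,\m)$ is a two-dimensional excellent normal local domain
which contains an algebraically closed field $k\cong A/\m$.
A cycle is a divisor supported on the exceptional set of a resolution
$X\to\Spec A$. Besides the geometric genus $p_g(A)=h^1(\cO_X)$, we use two
invariants of the resolution graph. The \emph{fundamental genus} $p_f(A)$ is the
arithmetic genus of the fundamental cycle, and $p_a(A)$ is the maximum of the
arithmetic genera of all positive cycles. The ring $A$ is rational if and only if
$p_f(A)=0$ (\cite{Ar}), and it is called elliptic if $p_f(A)=1$.

\par\vspace{2mm}
Zariski \cite{Za} proved that a product of integrally closed ideals is integrally
closed when $A$ is regular. Lipman \cite{Li1} extended this to rational
singularities, and Cutkosky \cite{Cu} showed that it fails for every other $A$.
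For the powers of an $\m$-primary integrally closed ideal $I$ with minimal
reduction $Q$, the failure is studied through the \emph{normal tangent cone}
$\ol G(I)=\bigoplus_{n\ge0}\ol{I^n}/\ol{I^{n+1}}$ and the \emph{normal reduction numbers}
\[
\br(I)=\min\{r\ge1 \mid \ol{I^{n+1}}=Q\ol{I^n}\ \text{for all } n\ge r\},
\qquad \br(A)=\max_I\br(I).
\]
For instance, Okuma, Watanabe and Yoshida \cite{OWY4} proved that if $A$ is
Gorenstein and $\ol G(I)$ is Cohen-Macaulay, then the Gorenstein property of
$\ol G(I)$ is decided by one numerical equation involving $\br(I)$.

Okuma \cite{Ok1} showed that $\br(A)=2$ for elliptic singularities.
Nagy, N\'emethi and Okuma \cite{NNO} proved $\br(A)\le p_a(A)+1$ for complex
singularities with rational homology sphere links, and they found non-elliptic
singularities with $\br(A)=2$. In \cite{OWY5} the same inequality is proved in
general, together with $\br(A)\le p_f(A)+1$ for almost cone singularities; it is
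also shown there that the graph does not determine $\br(A)$.
Exact values have been computed for special rings such as homogeneous
hypersurfaces (\cite{OWY3}). These results leave the following questions.

\par\vspace{2mm}\noindent
{\bf Question.}
\begin{enumerate}
\item What replaces the product theorem when $A$ is not rational?
\item Which values does $\br(I)$ take, and what is $\br(A)$?
(See \cite[\S1.1]{NNO}.)
\item For which $A$ is $\ol G(I)$ Cohen-Macaulay for every $I$?
\end{enumerate}

\par\vspace{2mm}
In Section 2 we answer the first question.

\par\vspace{3mm}\noindent
{\bf Theorem A (see Theorem \ref{Product} and Example \ref{Sharp}).}
Let $I_1,\dots,I_N$ be nonzero ideals of $A$, where $N>\max\{1,2p_f(A)\}$.
Then there are elements $a_j\in I_j$ such that
\[
\ol{I_1\cdots I_N}=\sum_{j=1}^N a_j\,\ol{\textstyle\prod_{i\ne j}I_i}.
\]
If $\chara k\ne2$, then for every $g\ge1$ there is a hypersurface with $p_f(A)=g$
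for which this fails when $N=2g$, even with $I_j$ in place of $a_j$.

\par\vspace{3mm}
For $p_f(A)=0$ this is the theorem of Zariski and Lipman, in the form with joint
reductions due to Rees \cite{Re}. The point of the bound is that it involves neither the
ideals nor the analytic type of $A$. On an elliptic singularity three factors always
suffice, however large $p_g(A)$ is. The theorem also gives the optimal
Brian\c con-Skoda exponent in terms of $p_f(A)$ (Corollary \ref{BS}).

\par\vspace{2mm}
In Section 3 we answer the second question. Let $D>0$ be a cycle on any resolution,
and let $\varphi\colon D\to\PP^1_k$ be any morphism. Modulo torsion,
$\varphi_*\cO_D$ is a direct sum of line bundles $\cO(-e_i)$. We call the $e_i$ the
\emph{scrollar invariants} of $\varphi$, and denote the largest one by $e(\varphi)$.
For an ideal $I$ such that $I\cO_X$ is invertible, put $q(nI)=h^1(I^n\cO_X)$.

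\par\vspace{3mm}\noindent
{\bf Theorem B (see Theorem \ref{Realize} and Corollary \ref{Formula}).}
The sequences $\big(q(nI)\big)_{n\ge1}$ of the $\m$-primary integrally closed ideals
of $A$ are exactly the sequences $\big(h^1(D,\varphi^*\cO(n))\big)_{n\ge1}$.
The values $\br(I)\ge2$ are exactly the values $e(\varphi)\ge2$. In particular, if
$A$ is not rational, then
\[
\br(A)=\max_{(D,\varphi)}e(\varphi).
\]

\par\vspace{2mm}
No relation between $\varphi$ and the functions in $A$ is assumed. Thus $\br(A)$ is
an invariant of linear series on curves. We deduce that
$\br(A)\le2p_f(A)$ for non-rational $A$, and we show that the case of equality in
$\br(A)\le p_a(A)+1$ comes from hyperelliptic cycles (Theorem \ref{Clifford}).

\par\vspace{2mm}
In Section 4 we answer the third question. It turns out to be the same as Okuma's
problem of characterizing the singularities with $\br(A)=2$ (\cite[Problem 3.12]{Ok2}).

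\par\vspace{3mm}\noindent
{\bf Theorem C (see Theorem \ref{AllCM}).}
The following conditions are equivalent:
\begin{enumerate}
\item $\ol G(I)$ is Cohen-Macaulay for every $\m$-primary integrally closed ideal $I$.
\item $\br(A)\le2$.
\item $h^1(\cO_D)\le h^1(\cO_{D-E_i})+1$ for every cycle $D>0$ on every resolution
and every component $E_i$ of $D$.
\end{enumerate}

\par\vspace{3mm}
In Section 5 we compute $\br(A)$ for the cone over an arbitrary projectively normal
curve of positive genus, where it depends only on the curve, and for the double points
$z^2=f(x,y)$ with $\ord f\ge4$.

\par\vspace{2mm}
Our main tool is Laufer's duality between $H^1(\cO_X)$ and polar parts of $2$-forms
(\cite{La}), which is also used in \cite{NNO}. The degree estimate of
Lemma \ref{Degree} is of the kind underlying R\"ohr's vanishing theorem \cite{Ro}
and its variant in \cite{OWY5}, and for the powers of a single ideal the bound
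$2p_f(A)$ is an application of that method. Products of different ideals need the
new argument of Proposition \ref{Fractions}. The construction behind Theorem B
is a twisted version of the construction of $p_g$-ideals in \cite{OWY1}; see also
\cite[Theorem A]{NNO}, which realizes all values of $q(I)$ when the exceptional curves
are rational. We do not determine the maximum of $\br(A)$ over the analytic types with
one fixed graph, which is also asked for in \cite{NNO}.

\section{Preliminaries}

By a resolution we mean a proper birational morphism $X\to\Spec A$ with $X$ regular
and with one-dimensional closed fiber. The reduced closed fiber is denoted by
$E=\bigcup E_i$. It contains all closed points of $X$.
Since $A$ is excellent, completion commutes with integral closure of ideals and does
not change the cycles on resolutions. Hence we may assume that $A$ has a canonical
module $\omega_A$. We write $\omega_X=\cO_X(K_X)$, and call the elements of
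$\omega_A=H^0(X\setminus E,\omega_X)$ \emph{forms}.

A sheaf is called \emph{generated} if it is generated by its global sections.
The functor $H^1$ is right exact on coherent sheaves on $X$. Therefore
\begin{equation}\label{Acyclic}
\begin{minipage}{0.8\textwidth}
if $H^1(\cF)=0$ and $\cG$ is generated, then $H^1$ vanishes on every quotient of
$\cF\otimes\cG$.
\end{minipage}
\end{equation}
There is a cycle $W\ge E$ such that $\cO_X(-W)$ is ample. If $I\cO_X$ is invertible,
then $\ol I=H^0(I\cO_X)$. For these facts see \cite{Li1}.

\subsection{Normal reduction numbers and normal tangent cones}
Let $I$ be an $\m$-primary integrally closed ideal, and choose $X$ so that
$I\cO_X=\cO_X(-Z)$ for a cycle $Z$. The numbers $q(nI)=h^1(\cO_X(-nZ))$ do not depend
on $X$, and $q(0I)=p_g(A)$. A minimal reduction $Q=(a,b)$ of $I$ generates $\cO_X(-Z)$.

\begin{prop}[cf. {\cite[Section 1]{OWY4}}]\label{Known}
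With this notation, the following hold.
\begin{enumerate}
\item $\br(I)=\min\{n\ge1\mid q((n-1)I)=q(nI)\}$.
\item $\ol G(I)$ is Cohen-Macaulay if and only if
$Q\cap\ol{I^n}=Q\ol{I^{n-1}}$ for all $n\ge2$, for some minimal reduction $Q$.
\item {\rm(Huneke \cite{Hu}, Itoh \cite{It})} $Q\cap\ol{I^2}=QI$.
\end{enumerate}
\end{prop}

\subsection{Polar parts}
For a cycle $D>0$, the dualizing sheaf of the projective curve $D$ is
$\omega_D=\omega_X(D)/\omega_X$. These sheaves increase with $D$, and we put
\[
\cP=\bigcup_D\omega_D,\qquad V(L)=H^0(X,\cP\otimes L^{-1}),\qquad V=V(\cO_X)
\]
for a line bund!e $L$ on $X$. We have $H^1(X,L)=H^1(D,L|_D)$ for large $D$. Hence
Serre duality on $D$ gives an isomorphism
\begin{equation}\label{Duality}
V(L)\cong H^1(X,L)^*,
\end{equation}
functorial in $L$, where $^*$ denotes the $k$-dual. Since $H^1(X,\omega_X)=0$
(\cite[Theorem 2.3]{Li2}), we have $V=\omega_A/H^0(\omega_X)$. That is, every element
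of $V$ is the polar part of a form.

Let $\cM$ be a line bundle on $D$. A section of $\omega_D\otimes\cM$ has an order of
pole along each $E_i$. The \emph{polar cycle} of a subspace
$W\subset H^0(\omega_D\otimes\cM)$ is $D'=\sum m_iE_i$, where $m_i$ is the largest
order of pole along $E_i$ of an element of $W$. The polar cycle of a section is that
of its span. Since $\cP/\omega_{D'}$ has no nonzero section with finite support, we have
$W\subset H^0(\omega_{D'}\otimes\cM)$. A general element of $W$ restricts to a nonzero
section of $\omega_{D'}\otimes\cM$ on each component of $D'$. In particular,
\begin{equation}\label{Nef}
(K_X+D')E_i+\deg\cM|_{E_i}\ge0\qquad\text{for all } E_i\le D'.
\end{equation}

\subsection{A degree estimate}
The proof of the next lemma is Laufer's algorithm \cite{La}, run inside a given cycle;
compare Konno's chain-connected decomposition \cite{Ko}.

\begin{lem}\label{Degree}
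Let $D>0$ be a cycle whose support has $c$ connected components. If
$(K_X+D)E_i\ge0$ for all $E_i\le D$, then
\[
(K_X+D)D_{\red}\le2p_f(A)-2c.
\]
\end{lem}

\begin{proof}
Let $Z_f$ be the fundamental cycle, so that $p_f(A)=h^1(\cO_{Z_f})$. We begin with a
cycle $F$ consisting of one curve from each connected component of $D$. As long as
there is a curve $E_j\le D-F$ with $FE_j>0$, we replace $F$ by $F+E_j$.

At each step $H^0(\cO_{E_j}(-F))=0$, so the equality $h^0(\cO_F)=c$ is preserved.
The inequality $F\le Z_f$ is also preserved: if $F+E_j\not\le Z_f$, then
$(Z_f-F)E_j\ge0$, which gives $Z_fE_j>0$, a contradiction.

When the process stops, we have $FE_j\le0$ for all $E_j\le D-F$. Thus $(D-F)F\le0$.
Moreover $F\ge D_{\red}$, because $F$ meets every connected component of $D$. Hence
\[
(K_X+D)D_{\red}\le(K_X+D)F\le(K_X+F)F=2h^1(\cO_F)-2c.
\]
Finally, $h^1(\cO_F)\le h^1(\cO_{Z_f})$ since $F\le Z_f$.
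\end{proof}

\section{Products of integrally closed ideals}

We put $\nu=\max\{1,2p_f(A)\}$. The goal of this section is the following theorem.
The ideals in it need not be $\m$-primary or integrally closed.

\begin{thm}\label{Product}
Let $I_1,\dots,I_N$ be nonzero ideals of $A$ with $N>\nu$. Then there are elements
$a_j\in I_j$ such that
\[
\ol{I_1\cdots I_N}=\sum_{j=1}^N a_j\,\ol{\textstyle\prod_{i\ne j}I_i}.
\]
\end{thm}

We derive it from a partial fraction decomposition on a resolution.

\begin{prop}\label{Fractions}
Let $C_1,\dots,C_N$ be pairwise disjoint effective divisors on $X$, none of which
contains a component or a singular point of $E$. Put $C=\sum C_j$. If $N>\nu$, then
\[
H^0(\cO_X(C))=\sum_{j=1}^NH^0(\cO_X(C-C_j)).
\]
\end{prop}

\begin{proof}
Each $C_j$ is finite over $\Spec A$, hence affine. With
$G_j=H^0(\cO_X(C_j)/\cO_X)$ we therefore have an exact sequence
\[
G_j\xrightarrow{\ \delta_j\ }H^1(\cO_X)\longrightarrow H^1(\cO_X(C_j))\longrightarrow0.
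\]
By \eqref{Duality}, an element $w\in V=H^1(\cO_X)^*$ satisfies
\begin{equation}\label{Divisible}
w\circ\delta_j=0\iff w\in H^0(\cP(-C_j)).
\end{equation}
Since the $C_j$ are disjoint, $H^0(\cO_X(C))/A$ is the kernel $R$ of
$\sum\delta_j\colon\bigoplus G_j\to H^1(\cO_X)$. In the same way,
$H^0(\cO_X(C-C_j))/A$ is the subspace $R_j\subset R$ of elements whose $j$-th component
is zero. We suppose that $N\ge2$ and $R\ne\sum R_j$, and prove that $N\le2p_f(A)$.

\par\vspace{2mm}\noindent
\underline{\bf Step 1: a space of polar parts.}
Choose a $k$-linear functional $\lambda=(\lambda_1,\dots,\lambda_N)$ on
$\bigoplus G_j$ which vanishes on every $R_j$ but not on $R$. As $\lambda$ vanishes on
$R_j$, there is $\sigma_j\in V$ such that
\[
\sigma_j\circ\delta_i=\lambda_i\qquad\text{for all } i\ne j.
\]
As $\lambda$ does not vanish on $R$, the functional
$\mu_j=\sigma_j\circ\delta_j-\lambda_j$ is nonzero. Put
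\[
W=\Big\{\sum_ic_i\sigma_i\ \Big|\ c_i\in k,\ \sum_ic_i=0\Big\}\subset V.
\]
For $w=\sum c_i\sigma_i\in W$ we have $w\circ\delta_j=c_j\mu_j$. Thus the $c_j$ are
well-defined linear forms on $W$, we have $\dim W=N-1$, and any $N-1$ of the $c_j$
are linearly independent. By \eqref{Divisible},
\begin{equation}\label{Hyperplane}
c_j(w)=0\iff w\in H^0(\cP(-C_j))\qquad(w\in W).
\end{equation}

\par\vspace{2mm}\noindent
\underline{\bf Step 2: evaluation at points.}
Let $D>0$ be the polar cycle of $W$, so that $W\subset H^0(\omega_D)$. If $C_j$ were
disjoint from $D$, then \eqref{Hyperplane} would give $c_j=0$ on $W$, which is false.
So we can choose a point $P_j\in C_j\cap D$ for each $j$. These are $N$ distinct
nonsingular points of $D_{\red}$.

A local equation of $C_j$ is a unit at the generic points of $E$, so
$\omega_D\cap\cP(-C_j)=\omega_D(-C_j)$. By \eqref{Hyperplane}, every $w\in\Ker c_j$
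vanishes at $P_j$ as a section of $\omega_D$. Hence the evaluation of $W$ at $P_j$
is $\epsilon_jc_j$ for some $\epsilon_j\in k$, once we trivialize $\omega_D$ at $P_j$.

\par\vspace{2mm}\noindent
\underline{\bf Step 3: counting dimensions.}
Let $T=\{j\mid\epsilon_j=0\}$ and $t=\#T$. Let $\ol W$ be the image of $W$ under
restriction to $D_{\red}$. It consists of sections of the line bundle
\[
\cM=\omega_D|_{D_{\red}}\Big(-\sum_{j\in T}P_j\Big).
\]
The forms $c_j$ with $j\notin T$ factor through $\ol W$. Therefore
\[
\dim\ol W\ge\min\{N-t,\,N-1\}\ge N-t-1.
\]
On the other hand, a general element of $\ol W$ is nonzero on every component of
$D_{\red}$, so it gives an injection $\cO_{D_{\red}}\to\cM$ with cokernel of length
$\deg\cM$. Let $c\ge1$ be the number of connected components of $D_{\red}$.
By \eqref{Nef} and Lemma \ref{Degree},
\[
\dim\ol W\le c+\deg\cM\le c+(2p_f(A)-2c-t)\le2p_f(A)-t-1.
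\]
Comparing the two estimates, we obtain $N\le2p_f(A)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Product}$]
Take a resolution $X$ on which every $L_j=I_j\cO_X$ is invertible. For a nonzero
$a_j\in I_j$, let $C_j$ be its divisor of zeros as a section of $L_j$, so that
$L_j=a_j\cO_X(C_j)$. Since $I_j$ generates $L_j$ and $k$ is infinite, we can choose
$a_j$ so that $C_j$ avoids any given finite set of points of $E$. Choosing
$a_1,\dots,a_N$ in turn, we arrange that $C_j$ contains no component and no singular
point of $E$, and no point of $C_i\cap E$ for $i<j$. Then the $C_j$ are pairwise
disjoint, because all closed points of $X$ lie on $E$. Now
\[
\ol{I_1\cdots I_N}=a_1\cdots a_NH^0(\cO_X(C)),\qquad
a_j\,\ol{\textstyle\prod_{i\ne j}I_i}=a_1\cdots a_NH^0(\cO_X(C-C_j)),
\]
and the theorem follows from Proposition \ref{Fractions}.
\end{proof}

Induction on the number of factors gives the following corollary. For rational
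singularities, part (3) is the theorem of Lipman and Teissier \cite{LT}.

\begin{cor}\label{BS}
Let $I,I_1,\dots,I_s$ be nonzero ideals of $A$.
\begin{enumerate}
\item The multigraded algebra $\bigoplus\ol{I_1^{n_1}\cdots I_s^{n_s}}$ is generated
over $A$ by elements of total degree at most $\nu$.
\item If $I_1^{n_1}\cdots I_s^{n_s}$ is integrally closed whenever $\sum n_j\le\nu$,
then it is integrally closed for all $n_1,\dots,n_s\ge0$.
\item $\ol{I^{n+\nu}}=I^n\,\ol{I^\nu}\subset I^n$ for all $n\ge0$.
\end{enumerate}
\end{cor}

The next example shows that $\nu$ cannot be lowered, even for the maximal ideal of a
hypersurface with Gorenstein normal tangent cone.

\begin{exam}\label{Sharp}
Assume $\chara k\ne2$. Let $g\ge1$, let $\gamma_1,\dots,\gamma_{2g}\in k$ be distinct
and nonzero, and put
\[
A=k[[x,y,z]]/(z^2-f),\qquad f=x\prod_{i=1}^{2g}(y^2-\gamma_ix^3).
\]
We claim that $p_f(A)=g$. Three blow-ups of the $(x,y)$-plane, with exceptional curves
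$F_1,F_2,F_3$, resolve the cusps. Let $F_4$ be obtained by blowing up the point where
$F_1$ meets the proper transform of $x=0$. These curves form the following chain.
\[
\begin{array}{l|cccc}
 & F_2&F_3&F_1&F_4\\ \hline
\text{self-intersection}&-2&-1&-4&-1\\
\text{order of } f&6g+1&12g+2&4g+1&4g+2
\end{array}
\]
The branch divisor is now nonsingular. It contains $F_1$ and $F_2$, and it meets $F_3$ in
$2g+2$ points and $F_4$ in $2$ points. The double cover is thus a resolution of $A$.
Its exceptional set is a chain of four nonsingular curves with self-intersections
$-1,-2,-2,-2$ and genera $0,g,0,0$. The reduced cycle is anti-nef, so $p_f(A)=g$.

Let $\n=(x,y)k[[x,y]]$, with $\n^i=k[[x,y]]$ for $i\le0$. The ideal $\ol{\m^n}$ is stable
under $z\mapsto-z$, and $\ord f=4g+1$. Hence
\[
\ol{\m^n}=\n^n\oplus z\,\n^{n-2g}.
\]
In particular, $z$ lies in $\ol{\m^{2g}}$, but neither in
$\m\,\ol{\m^{2g-1}}\subset\m^2$ nor in $Q=(x,y)$. So Theorem \ref{Product} fails for
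$N=2g$, and $\ol{Q^{\nu}}\not\subset Q$. Moreover, $\br(\m)=2g$, and
$\ol G(\m)\cong k[x,y,z]/(z^2)$ with $\deg z=2g$ is Gorenstein.
\end{exam}

\section{Normal reduction numbers and scrollar invariants}

In this section we describe all the sequences $q(nI)$ in terms of curves. By Kato's
Riemann-Roch formula (see \cite[Section 1]{OWY4}), $\ell_A(A/\ol{I^n})+q(nI)$ is a
polynomial in $n$, so these sequences record how the normal Hilbert functions differ
from polynomials.

\begin{defn}
A \emph{pencil} $(D,\varphi)$ over $A$ consists of a cycle $D>0$ on some resolution and a
$k$-morphism $\varphi\colon D\to\PP^1_k$, which may be constant on some or all components.
Its degree is $d=\deg\varphi^*\cO(1)$. We write
\[
\varphi_*\cO_D=(\text{torsion})\oplus\bigoplus_{i=1}^d\cO(-e_i),
\]
and call $e_1,\dots,e_d$ the \emph{scrollar invariants} of $\varphi$. We put
$e(\varphi)=\max e_i$ if $d>0$, and $e(\varphi)=0$ if $d=0$.
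\end{defn}

For a nonsingular curve these are the classical invariants (\cite{Sc}), up to a shift
by $2$. Put $L=\varphi^*\cO(1)$. The sheaf $R^1\varphi_*\cO_D$ has finite support, so the
Leray spectral sequence gives
\begin{equation}\label{Scroll}
h^1(D,L^n)-h^1(D,L^{n+1})=\#\{i\mid e_i\ge n+2\}.
\end{equation}

\begin{thm}\label{Realize}
\begin{enumerate}
\item For every $\m$-primary integrally closed ideal $I$, there is a pencil
$(D,\varphi)$ such that $q(nI)=h^1(D,\varphi^*\cO(n))$ for all $n\ge0$.
\item For every pencil $(D,\varphi)$, there is an $\m$-primary integrally closed ideal
$I$ such that $q(nI)=h^1(D,\varphi^*\cO(n))$ for all $n\ge1$. It can be chosen to
annihilate $H^1(X,\cO_X)$.
\end{enumerate}
\end{thm}

\begin{proof}
On any resolution we can fix a cycle $D_0>0$ with $H^1(\cO_X(-D_0))=0$.

\par\vspace{1mm}\noindent
(1) Let $L=I\cO_X$ be invertible. A minimal reduction $(a,b)$ of $I$ defines a morphism
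$X\to\PP^1_k$ under which $\cO(1)$ pulls back to $L$. By \eqref{Acyclic},
$H^1(L^n(-D_0))=0$ for $n\ge0$. So the restriction of this morphism to $D_0$ is a
pencil with the required property.

\par\vspace{1mm}\noindent
(2) Let $X$ be the resolution containing $D$, and put $L=\varphi^*\cO(1)$. Take a cycle
$W\ge E$ such that $\cO_X(-W)$ is ample. A large multiple $Z$ of $W$ satisfies the
following conditions:
\begin{enumerate}
\item[(a)] $\cO_X(-Z-D)$ is generated and $H^1(\cO_X(-Z-D))=0$;
\item[(b)] $\cO_D(-Z)\otimes L^{-1}$ is very ample on $D$;
\item[(c)] $Z\ge D_0$.
\end{enumerate}
Let $h$ be a general section of $\cO_D(-Z)\otimes L^{-1}$, and let $\Sigma\subset D$ be its
scheme of zeros. By (b), $\Sigma\cap D_{\red}$ is a reduced finite set of nonsingular
points of $E$. At each of these points there are regular parameters $u,t$ of $X$ and
an integer $m\ge1$ such that $D$ is defined by $t^m$ and $\Sigma$ by the ideal $(u,t^m)$.

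Put $\cG=\cI_\Sigma\,\cO_X(-Z)$, where $\cI_\Sigma\subset\cO_X$ is the ideal of $\Sigma$.
For $n\ge1$, the image of $\cG^n$ in $\cO_D(-nZ)$ is $h^nL^n\cong L^n$. Since
$(u,t^m)^n\cap(t^m)=t^m(u,t^m)^{n-1}$, we obtain an exact sequence
\begin{equation}\label{Powers}
0\longrightarrow\cO_X(-Z-D)\,\cG^{n-1}\longrightarrow\cG^n\longrightarrow L^n
\longrightarrow0.
\end{equation}
As $L$ is generated, (a) and the case $n=1$ show that $\cG$ is generated. By
\eqref{Acyclic}, the left-hand term of \eqref{Powers} then has no $H^1$. Hence
\[
H^1(X,\cG^n)\cong H^1(D,L^n)\qquad(n\ge1).
\]

Put $I=H^0(\cG)$. This is an $\m$-primary ideal with $I\cO_X=\cG$. Let
$\pi\colon X'\to X$ be a sequence of point blow-ups such that $\cG\cO_{X'}$ is invertible.
The ideals $(u,t^m)^n$ are integrally closed, so $\pi_*(\cG^n\cO_{X'})=\cG^n$. Also
$R^1\pi_*(\cG^n\cO_{X'})=0$, because $R^1\pi_*\cO_{X'}=0$ and $\cG^n\cO_{X'}$ is generated.
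Therefore $I=H^0(I\cO_{X'})$ is integrally closed, and
$q(nI)=h^1(X,\cG^n)=h^1(D,L^n)$ for $n\ge1$. By (c), $I$ annihilates
$H^1(\cO_{D_0})=H^1(\cO_X)$.
\end{proof}

\begin{cor}\label{Formula}
An integer $r\ge2$ is the normal reduction number of an $\m$-primary integrally closed
ideal if and only if $r=e(\varphi)$ for some pencil over $A$. Hence
\[
\br(A)=\max\Big\{1,\ \max_{(D,\varphi)}e(\varphi)\Big\}.
\]
\end{cor}

\begin{proof}
We use Proposition \ref{Known}(1) and \eqref{Scroll}. In the situation of Theorem
\ref{Realize}(1), they give $\br(I)=\max\{1,e(\varphi)\}$. In the situation of Theorem
\ref{Realize}(2), assume that $e(\varphi)\ge2$. Then
$q(0I)\ge h^1(\cO_D)>h^1(D,L)=q(I)$. For $n\ge2$, we have $q((n-1)I)=q(nI)$ if and only
if $n\ge e(\varphi)$. Thus $\br(I)=e(\varphi)$.
\end{proof}

To use this formula, we express $e(\varphi)$ by means of polar parts.

\begin{lem}\label{Pole}
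Let $(D,\varphi)$ be a pencil, $L=\varphi^*\cO(1)$, and $n\ge0$. Then
$e(\varphi)\ge n+2$ if and only if some section of $\omega_D\otimes L^{-n}$ has a pole
along a component of $D$ on which $\varphi$ is not constant.
\end{lem}

\begin{proof}
Put $V_n=H^0(\omega_D\otimes L^{-n})=H^1(D,L^n)^*$. Let $a\in H^0(L)$ be the pull-back of
a general linear form on $\PP^1$. It has finitely many zeros, none of them on a
component contracted by $\varphi$. Multiplication by $a$ is an injection
$V_{n+1}\to V_n$ which preserves polar cycles.

If every element of $V_n$ has poles only along contracted components, then $a$ is
invertible on its support. So $V_{n+1}\to V_n$ is bijective, and
$e(\varphi)\le n+1$ by \eqref{Scroll}.

Conversely, let $e(\varphi)\le n+1$. By \eqref{Scroll}, the map
$a^m\colon V_{n+m}\to V_n$ is bijective for every $m\ge0$. If $D'$ is the polar cycle
of an element of $V_n$, then \eqref{Nef} gives
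$(K_X+D')E_i\ge(n+m)\deg L|_{E_i}$ for all $E_i\le D'$ and all $m$. Hence $\varphi$ is
constant on each such $E_i$.
\end{proof}

The inequality in part (2) of the next theorem is due to \cite{NNO} and \cite{OWY5}.
The description of the case of equality is related to \cite[Problem 3.13]{Ok2}.

\begin{thm}\label{Clifford}
Assume that $A$ is not rational.
\begin{enumerate}
\item $\br(A)\le2p_f(A)$.
\item $\br(A)\le p_a(A)+1$. When $p_a(A)\ge2$, equality holds if and only if there is
a pencil $(D,\varphi)$ of degree $2$ with $\omega_D\cong\varphi^*\cO(p_a(A)-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $p_a(A)\ge p_f(A)\ge1$, both inequalities hold if $\br(A)\le2$. So let
$\br(A)=n+2$ with $n\ge1$. By Corollary \ref{Formula} and Lemma \ref{Pole}, there are a
pencil $(D,\varphi)$ and a section $s$ of $\omega_D\otimes L^{-n}$, where
$L=\varphi^*\cO(1)$, with a pole along a non-contracted component. We replace $D$ by
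the polar cycle of $s$. Then $e(\varphi)\ge n+2$ still holds by Lemma \ref{Pole}, and
\eqref{Nef} gives
\begin{equation}\label{KnL}
(K_X+D)E_i\ge n\deg L|_{E_i}\qquad\text{for all }E_i\le D.
\end{equation}

(1) By \eqref{KnL} and Lemma \ref{Degree}, $n\le(K_X+D)D_{\red}\le2p_f(A)-2$.

(2) If $\deg L=1$, then $\varphi_*\cO_D$ has rank one and the non-torsion section $1$,
so $e(\varphi)\le0$. Hence $\deg L\ge2$, and \eqref{KnL} yields
\[
2n\le n\deg L\le(K_X+D)D=2p_a(D)-2\le2p_a(A)-2.
\]
If $n=p_a(A)-1$, then $\deg L=2$ and all the inequalities \eqref{KnL} are equalities.
Thus $s$ vanishes nowhere, and $\omega_D\cong L^n$. Conversely, given a pencil as in the
statement, we apply Lemma \ref{Pole} to a generator of
$\omega_D\otimes\varphi^*\cO(1-p_a(A))$ and get $e(\varphi)\ge p_a(A)+1$.
\end{proof}

\begin{rem}
Equality holds in (1) for the rings of Example \ref{Sharp}. For $g\ge2$ these rings show
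that the bound $p_f(A)+1$ of \cite{OWY5} for almost cone singularities does not extend
to all hypersurfaces. They also show that $2p_f(A)$ is the best bound, in terms of
$p_f(A)$, for the normal reduction numbers of the ideals with Gorenstein normal tangent
cone studied in \cite{OWY4}.
\end{rem}

\section{Cohen-Macaulayness of all normal tangent cones}

We say that a rational function is \emph{non-constant on $E_i$} if it has neither a zero
nor a pole along $E_i$ and its restriction to $E_i$ is not constant. This section is
devoted to the following theorem.

\begin{thm}\label{AllCM}
The following conditions are equivalent$:$
\begin{enumerate}
\item $\ol G(I)$ is Cohen-Macaulay for every $\m$-primary integrally closed ideal $I$.
\item $\br(A)\le2$.
\item $h^1(\cO_D)\le h^1(\cO_{D-E_i})+1$ for every cycle $D>0$ on every resolution and
every $E_i\le D$.
\item Whenever two forms have poles of the same order along an exceptional curve of
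some resolution, their ratio restricts to a constant on that curve.
\end{enumerate}
\end{thm}

We first translate Corollary \ref{Formula} into a statement about geometric
progressions of forms. It will be used again in Section 5.

\begin{prop}\label{Forms}
Let $n\ge0$.
\begin{enumerate}
\item Assume that $\br(A)\ge n+2$. Then there are a resolution $X$, a component $E_1$ of
$E$, a rational function $\phi$ which is non-constant on $E_1$, and forms
$\omega_0,\dots,\omega_n$ such that
\begin{enumerate}
\item[(a)] each $\omega_i$ has a pole along $E_1$;
\item[(b)] $\omega_i-\phi^i\omega_0$ has no pole along any component of $E$ along which
$\phi$ has no pole.
\end{enumerate}
If $C$ is a given exceptional curve of the minimal resolution, we can also arrange that
$\phi$ either is non-constant on $C$ or vanishes along $C$.
\item Assume that $\omega_0,\phi\omega_0,\dots,\phi^n\omega_0\in\omega_A$ for a rational
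function $\phi$, and that $\omega_0$ has a pole along an exceptional curve on which
$\phi$ is non-constant. Then $\br(A)\ge n+2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $I$ with $\br(I)\ge n+2$, and let $X$, $L=I\cO_X$ and $(a,b)$ be as in the
proof of Theorem \ref{Realize}(1). Put $\phi=a/b$. A $k$-linear change of $a,b$ achieves
the condition on $C$. By Lemma \ref{Pole}, some $s\in V(L^n)$ has a pole along a curve
$E_1$ on which $\phi$ is non-constant. Let $\omega_i$ be a form whose polar part is
$a^ib^{n-i}s\in V$. Both $a$ and $b$ generate $L$ at the generic point of $E_1$, which
gives (a). Along a component where $\phi$ has no pole, $b$ generates $L$, which gives (b).

(2) Pass to a resolution on which $\phi$ defines a morphism $\varphi\colon X\to\PP^1_k$.
Let $a,b$ be the generating sections of $L=\varphi^*\cO(1)$ with $\phi=a/b$. Then
$\omega_0/b^n=\phi^n\omega_0/a^n$ is a section of $\omega_X\otimes L^{-n}$ over
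$X\setminus E$. Its polar part lies in $H^0(\omega_D\otimes L^{-n})$ for some $D$, and has
a pole along a non-contracted component. Now apply Lemma \ref{Pole} and Corollary
\ref{Formula}.
\end{proof}

\begin{lem}\label{Deep}
Let $I$ be an $\m$-primary integrally closed ideal which annihilates $H^1(\cO_X)$. If
$\ol G(I)$ is Cohen-Macaulay, then $\br(I)\le2$.
\end{lem}

\begin{proof}
We may assume that $L=I\cO_X$ is invertible. Let $Q=(a,b)$ be a minimal reduction as in
Proposition \ref{Known}(2). The Koszul sequences
$0\to L^{n-2}\to(L^{n-1})^{\oplus2}\to L^n\to0$ give injections
\[
\ol{I^3}/Q\ol{I^2}\hookrightarrow H^1(L),\qquad\ol{I^2}/QI\hookrightarrow H^1(\cO_X),
\]
which are compatible with the map $\iota\colon H^1(L)\to H^1(\cO_X)$ induced by
$L\subset\cO_X$. The map $(a,b)\colon H^1(\cO_X)^{\oplus2}\to H^1(L)$ is surjective, and
its composite with $\iota$ is zero by assumption. So $\iota=0$, and therefore
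$\ol{I^3}\subset QI\subset Q$. For $n\ge3$ we conclude that
$\ol{I^n}=Q\cap\ol{I^n}=Q\ol{I^{n-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{AllCM}$]
$(2)\Longrightarrow(1)$: This follows from Proposition \ref{Known}(2) and (3).

\par\vspace{2mm}\noindent
$(1)\Longrightarrow(2)$: Suppose that $\br(A)\ge3$. By Corollary \ref{Formula} there is
a pencil with $e(\varphi)\ge3$. The ideal $I$ given by Theorem \ref{Realize}(2)
annihilates $H^1(\cO_X)$ and has $\br(I)=e(\varphi)\ge3$. By Lemma \ref{Deep},
$\ol G(I)$ is not Cohen-Macaulay.

\par\vspace{2mm}\noindent
$(2)\Longleftrightarrow(4)$: If $\br(A)\ge3$, then Proposition \ref{Forms}(1) with $n=1$
gives two forms with poles of the same order along $E_1$, whose ratio restricts to
$\phi|_{E_1}$. Conversely, if $\omega_0,\omega_1$ violate (4), we apply Proposition
\ref{Forms}(2) with $n=1$ and $\phi=\omega_1/\omega_0$.

\par\vspace{2mm}\noindent
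$(3)\Longleftrightarrow(4)$: By duality and the exact sequence
$0\to\omega_{D-E_i}\to\omega_D\to\omega_D|_{E_i}\to0$, the difference
$h^1(\cO_D)-h^1(\cO_{D-E_i})$ is the dimension of the image of $H^0(\omega_D)$ in
$H^0(\omega_D|_{E_i})$. Every element of $H^0(\omega_D)$ is the polar part of a form.
So this dimension is at least $2$ for some $D\ge E_i$ exactly when two forms violate (4)
along $E_i$.
\end{proof}

\begin{rem}
Let $A$ be Gorenstein, and write $K_X=-\sum z_iE_i$. Then (4) says that on every
resolution, the associated graded ring of $A$ with respect to the valuation $\ord_{E_i}$
has $k$-dimension at most one in each degree less than $z_i$.
\end{rem}

\section{Cones and double points}

In this section we compute $\br(A)$ for two families of singularities. For a nonsingular
projective curve $C$ of genus $g\ge1$, let $e(C)$ be the largest scrollar invariant of a
finite morphism $\varphi\colon C\to\PP^1$. By \eqref{Scroll} and Serre duality, $e(C)-2$ is
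the largest $n\ge0$ such that $H^0(\omega_C\otimes\varphi^*\cO(-n))\ne0$ for some such
$\varphi$.

\begin{thm}\label{Cone}
Assume that the exceptional set of the minimal resolution $X_0$ is a nonsingular curve
$C$ of genus $g\ge1$, and that $h^0(\cO_C(-C))\ge2$. Then $\br(A)=e(C)$.
\end{thm}

The hypothesis holds for the local ring at the vertex of any standard graded normal
domain $R$ of dimension two such that $C=\Proj R$ has positive genus. It also holds
whenever $-C^2\ge g+1$. An upper bound for $\br(A)$ in terms of $g$, $C^2$ and the
gonality was given in \cite{OWY3}.

\begin{proof}
Corollary \ref{Formula} gives $\br(A)\ge e(C)\ge2$. Put $\br(A)=n+2$, and take $\phi$ and
$\omega_0,\dots,\omega_n$ as in Proposition \ref{Forms}(1). Let $j\ge0$ be the order of
$\phi$ along $C$, and put $\cN=\cO_C(-C)$. The leading coefficient of $\phi$ along $C$ is
a nonzero rational section $\psi$ of $\cN^j$, which is a non-constant function if $j=0$.

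A form with no pole along $C$ is a section of $\omega_{X_0}$, and so has no pole on any
resolution. Thus by (a) every $\omega_i$ has a pole along $C$. Let $m$ be the order of
the pole of $\omega_0$. By (b), $\omega_i$ has a pole of order $m-ij\ge1$, and its leading
coefficient is
\[
\eta\,\psi^i\in H^0\big(\omega_{X_0}((m-ij)C)|_C\big)
=H^0\big(\omega_C\otimes\cN^{-(m-ij-1)}\big),
\]
where $\eta\ne0$ is the leading coefficient of $\omega_0$.

Since $h^0(\cN)\ge2$, there is a nonzero $\tau\in H^0(\cN)$ such that the function
$\xi=\psi/\tau^j$ is not constant. Put $\theta=\eta\,\tau^{m-1}$. Then
$\theta\xi^i=\eta\psi^i\tau^{m-ij-1}$ is a regular differential on $C$ for $0\le i\le n$.
Hence $\theta$ vanishes on $n$ times the polar divisor of $\xi$. This means that
$H^0(\omega_C\otimes\xi^*\cO(-n))\ne0$, and so $e(C)\ge n+2$.
\end{proof}

\begin{exam}
Let $A$ be as in Theorem \ref{Cone}, with $g\ge2$. The ratio of two independent regular
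differentials shows that $\br(A)\ge3$.
\begin{enumerate}
\item If $C$ is hyperelliptic, then $\br(A)=g+1$.
\item If $C$ is a general complex curve, then $\br(A)=3$, whatever the genus and the
embedding. Indeed, for $L=\varphi^*\cO(1)$ the space $H^0(\omega_C\otimes L^{-2})$ embeds
in the kernel of $H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)$, and this
kernel is zero by Gieseker's theorem \cite{Gi}.
\end{enumerate}
\end{exam}

We turn to double points. For Brieskorn hypersurfaces, $\br(\m)$ was computed in
\cite{OWY2}. The next theorem treats all ideals at once.

\begin{thm}\label{Double}
Assume $\chara k\ne2$. Let $A=k[[x,y,z]]/(z^2-f)$, where $f\in S=k[[x,y]]$ is reduced
and has order $m\ge4$. If the proper transform of $f=0$ on the blow-up of the origin has
a point of multiplicity $m$, then $\br(A)=\lceil m/2\rceil$. Otherwise
$\br(A)=\lfloor m/2\rfloor$.
\end{thm}

\begin{proof}
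The form $\omega=dx\wedge dy/z$ generates $\omega_A$. The valuation of an exceptional
curve $E_1$ over $A$ restricts to a multiple of a divisorial valuation $w$ of $S$, and
every $w$ centered at the origin arises in this way. Let $P_1,\dots,P_l$ be the
infinitely near points which are blown up to obtain $w$, and let $F$ be the last
exceptional curve. Let $\nu_i$ be the value of $w$ on the maximal ideal of $P_i$. For
$h\in S$, let $m_i(h)$ be the multiplicity at $P_i$ of the proper transform of $h=0$.
Then
\[
w(h)=\sum_i\nu_im_i(h),\qquad\ord_F(dx\wedge dy)=\sum_i\nu_i.
\]
The double cover is tame, so $1+\ord_{E_1}(dx\wedge dy)=\epsilon(1+\sum\nu_i)$, where
$\epsilon$ is the ramification index. In particular $z\omega$ has no pole along $E_1$,
and for $h\in S$,
\begin{equation}\label{DoublePole}
h\omega\ \text{has a pole along }E_1\iff w(h)+1+\sum_i\nu_i\le w(f)/2.
\end{equation}

\par\vspace{1mm}\noindent
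\underline{\bf The lower bound.}
We apply Proposition \ref{Forms}(2). Take $l=1$, $\phi=y/x$ and $\omega_0=x^n\omega$ with
$n=\lfloor m/2\rfloor-2$. Then \eqref{DoublePole} holds, so $\br(A)\ge\lfloor m/2\rfloor$.
Next suppose that $m$ is odd and that there is a point $P_2$ of multiplicity $m$ on the
first blow-up. Choose coordinates so that $P_2$ is the direction $y=0$, and take $l=2$.
Then $w(x)=1$, $w(y)=2$ and $w(f)=2m$. With $\phi=y/x^2$, $\omega_0=x^{2n}\omega$ and
$n=(m-3)/2$, we get $\br(A)\ge(m+1)/2$.

\par\vspace{2mm}\noindent
\underline{\bf The upper bound.}
As $m\ge4$, we may assume that $\br(A)=n+2$ with $n\ge1$. Take $E_1$ and
$\omega_0,\dots,\omega_n$ as in Proposition \ref{Forms}(1). Subtracting multiples of
$z\omega$, we may assume that $\omega_i=h_i\omega$ with $h_i\in S$. The leading
coefficients of the $\omega_i$ along $E_1$ are linearly independent. So all nonzero
$k$-linear combinations of $h_0,\dots,h_n$ have the same value under $w$.

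Let $h$ be a general such combination, and let $Z'$ be the exceptional part of its
divisor on the $l$-th blow-up. The $h_i$ restrict to $n+1$ independent sections of
$\cO_F(-Z')$. Since $F\cong\PP^1$, we get $m_l(h)=-Z'F\ge n$. Now we use the proximity
relations (\cite[Chapters 3 and 4]{Ca}): we have $\nu_l=1$, and for $i<l$,
\[
\nu_i=\sum_j\nu_j,\qquad m_i(h)\ge\sum_jm_j(h),
\]
where $P_j$ runs over the points proximate to $P_i$. By descending induction,
$m_i(h)\ge n\nu_i$ for all $i$. Substituting this into \eqref{DoublePole} gives
\[
\sum_i\nu_i\big(m_i(f)-2-2n\nu_i\big)\ge2.
\]
Since $m=m_1(f)\ge m_2(f)\ge\cdots$, it follows that $m\ge2n+3$. If $m\ge2n+4$, then
$\br(A)\le\lfloor m/2\rfloor$. If $m=2n+3$, then a term of the sum is positive only when
$\nu_i=1$ and $m_i(f)=m$, in which case it equals $1$. There must be two such terms, so
$m_2(f)=m$, and $\br(A)=(m+1)/2$.
\end{proof}

\begin{exam}
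Let $A=k[[x,y,z]]/(z^2+x^b+y^c)$, where $4\le b\le c$ and $\chara k$ does not divide $2bc$.
Then $\br(A)=\lfloor b/2\rfloor$, unless $b$ is odd and $c\ge2b$, in which case
$\br(A)=(b+1)/2$. By Theorem \ref{AllCM}, all normal tangent cones of $A$ are
Cohen-Macaulay if and only if $b=4$, or $b=5$ and $c\le9$.
\end{exam}

\end{document}
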